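\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\bm{1}}
\newcommand{\p}{\bm{p}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Gaussian fluctuation and Edgeworth expansion for the stochastic heat equation with a measurable diffusion coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

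\begin{abstract}
Consider the stochastic heat equation $\partial_tu=\frac12\partial_x^2u+\sigma(u)\dot W$ on $\R$ with $u(0,\cdot)\equiv1$. We allow every continuous $\sigma$ of linear growth with $\sigma(1)\neq0$, and every Borel $\sigma$ of linear growth that is locally bounded away from zero. Using a new Krylov-type estimate, we construct a weak solution as a limit of solutions with Lipschitz coefficients. For every such solution, the normalized spatial integral converges to a time-changed Brownian sheet, and its law at a fixed time has an Edgeworth expansion of every order in total variation. The constants do not depend on the regularity of $\sigma$. In particular, the central limit theorem holds in total variation at rate $N^{-1/2}$, and we identify the exact constant.
\end{abstract}

\section{Introduction and main results}

Let $\dot W$ be space-time white noise on $\R_+\times\R$, and consider
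\begin{align}\label{eq:SHE}
\partial_tu(t,x)=\tfrac12\partial_x^2u(t,x)+\sigma(u(t,x))\dot W(t,x),\qquad u(0,\cdot)\equiv1.
\end{align}
A weak solution is a continuous adapted random field $u$, on some filtered space carrying $W$, whose second moments are bounded on each strip $[0,T]\times\R$ and which satisfies
\[
u(t,x)=1+\int_0^t\int_\R\p_{t-s}(x-y)\sigma(u(s,y))\,W(\d s\,\d y)
\]
in the sense of Walsh \cite{Wal86}. Here $\p_t(x)=(2\pi t)^{-1/2}\e^{-x^2/(2t)}$. For $\sigma(z)=\sqrt{z_+}$, the nonnegative solution is the density of super-Brownian motion started from Lebesgue measure \cite{KoS88}. Our only assumption on $\sigma$ is the following.
\begin{itemize}
\item[\textbf{(A)}] $\sigma:\R\to\R$ is Borel and has at most linear growth. There is an open interval $I\ni1$, possibly unbounded, such that $|\sigma|$ is bounded away from zero on compact subsets of $I$ and $\sigma$ vanishes at the finite endpoints of $I$.
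\end{itemize}
Every continuous $\sigma$ of linear growth with $\sigma(1)\ne0$ satisfies (A), with $I$ the component of $\{\sigma\ne0\}$ containing $1$. So do $\1_{(0,\infty)}$ and every Borel function lying between two positive constants.

For $K\ge1$, let $\Sigma_K$ be the set of Lipschitz functions $\sigma$, with arbitrary Lipschitz constant, such that
\[
K^{-1}\1_{\{|z-1|\le1/K\}}\le\sigma(z)\le K(1+|z|),\qquad z\in\R.
\]
We call a weak solution \emph{$K$-approximable} if it is the limit in law, in $C(\R_+\times\R)$, of solutions with coefficients in $\Sigma_K$, and \emph{approximable} if this holds for some $K$. Put
\[
S_N(t):=\int_0^N[u(t,x)-1]\,\d x,\qquad F_N(t):=\frac{S_N(t)}{\sqrt{\Var S_N(t)}}.
\]
Write $\kappa_j$ for the $j$th cumulant and $\lambda_j:=\kappa_j(F_N(t))$. The Edgeworth density of order $m\geq 0$ is
\[
\psi_{N,m}(z):=\p_1(z)\sum_{k_1+2k_2+\dots+mk_m\le m}\mathrm{He}_{3k_1+\dots+(m+2)k_m}(z)\prod_{j=1}^m\frac1{k_j!}\Big(\frac{\lambda_{j+2}}{(j+2)!}\Big)^{k_j},
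\]
where the $k_j$ are nonnegative integers and $\mathrm{He}_k=(-1)^k\p_1^{(k)}/\p_1$. Thus $\psi_{N,0}=\p_1$ is the standard normal density.

Our main result says that spatial averages obey the full classical central limit theory, with no regularity required of $\sigma$.

\begin{theorem}\label{th:main}
Assume {\rm(A)}. Then \eqref{eq:SHE} has an approximable weak solution with values in $\bar I$. Every $K$-approximable weak solution has the following properties.
\begin{itemize}
\item[{\rm(i)}] Let $v(t)=\int_0^t\E[\sigma^2(u(s,0))]\,\d s$, and let $\mathcal W$ be a Brownian sheet. As $N\to\infty$,
\[
\big\{N^{-1/2}S_{xN}(t)\big\}_{(t,x)\in[0,1]^2}\longrightarrow\big\{\mathcal W(v(t),x)\big\}_{(t,x)\in[0,1]^2}\quad\text{in law in }C([0,1]^2).
\]
\item[{\rm(ii)}] For every $t>0$ and every integer $m\ge0$ there is a constant $C$, depending only on $(K,t,m)$, such that for all $N\ge1$ we have $N/C\le\Var S_N(t)\le CN$, $|\lambda_{m+2}|\le CN^{-m/2}$ and
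\begin{align}\label{eq:edgeworth}
\sup_{A\in\mathcal B(\R)}\Big|\P\{F_N(t)\in A\}-\int_A\psi_{N,m}(z)\,\d z\Big|\le CN^{-(m+1)/2}.
\end{align}
\end{itemize}
\end{theorem}

The case $m=0$ bounds the total variation distance to ${\rm N}(0,1)$ by $CN^{-1/2}$. The case $m=1$ gives its exact asymptotics.

\begin{corollary}\label{cor:exact}
Assume {\rm(A)}, let $u$ be an approximable weak solution with values in $\bar I$, and fix $t>0$. Then $c_j:=\lim_{N\to\infty}\kappa_j(S_N(t))/N$ exists for all $j\ge2$, and
\[
d_{\rm TV}\big(F_N(t),{\rm N}(0,1)\big)=\frac{1+4\e^{-3/2}}{6\sqrt{2\pi}}\,\frac{|c_3|}{c_2^{3/2}}\,N^{-1/2}+O(N^{-1}).
\]
If $\sigma^2$ is strictly increasing on $\bar I$, for instance if $\sigma(z)=z_+^\gamma$ with $0<\gamma\le1$, then $c_3>0$. For super-Brownian motion, $c_2=t$ and $c_3=3t^2/2$.
\end{corollary}

For uniformly elliptic coefficients the law is smooth, and the expansion is uniform in time.

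\begin{theorem}\label{th:elliptic}
Let $\sigma$ be Borel with $K^{-1}\le|\sigma|\le K$. Then \eqref{eq:SHE} has a weak solution that is a limit in law of solutions with Lipschitz coefficients taking values in $[K^{-1},K]$. For any such solution, all $t>0$ and all $N\ge\sqrt t$, the variable $F_N(t)$ has a $C^\infty$ density $\rho_N$, and for all integers $l,m\ge0$,
\[
\|\rho_N-\psi_{N,m}\|_{L^1(\R)}+\big\|\rho_N^{(l)}-\psi_{N,m}^{(l)}\big\|_\infty\le C(K,l,m)\big(\sqrt t/N\big)^{(m+1)/2}.
\]
\end{theorem}

For discontinuous $\sigma$, the usual compactness argument does not identify the limit equation. For It\^o equations this difficulty is overcome by Krylov's estimate \cite{Kry80}. We prove its analogue for the heat equation.

\begin{theorem}\label{th:krylov}
For every $K\ge1$ there is $p<\infty$ with the following property. If $H$ is predictable, $K^{-1}\le|H|\le K$, and $Y(t,x)=\int_0^t\int_\R\p_{t-s}(x-y)H(s,y)\,W(\d s\,\d y)$, then for all $T>0$ and all Borel $f$,
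\[
\E\int_0^T\int_0^1|f(Y(t,x))|\,\d x\,\d t\le C(K,T)\,\|f\|_{L^p(\R)}.
\]
\end{theorem}

The study of $S_N(t)$ began with Huang, Nualart and Viitasaari \cite{HNV20}, who obtained the bound $O(N^{-1/2})$ in total variation for Lipschitz $\sigma$ by the Malliavin--Stein method. See \cite{CKNP22,CKNP23} for other noises and observables, and \cite{KuN22} for convergence of densities under stronger smoothness assumptions. These estimates depend on the Lipschitz constant, and they grow exponentially in time. Accordingly, the joint limit theorems of \cite{CKNP23,KiY22} require $t=O(\log N)$. For uniformly elliptic $\sigma$, Theorem \ref{th:elliptic} covers the whole range $t=o(N^2)$.

Li and Pu \cite{LiP23} pointed out that this approach is not available for non-Lipschitz coefficients, and proved Theorem \ref{th:main}(i) for super-Brownian motion through its Laplace functional. Mueller and Pu \cite{MuP25} then treated $\sigma(z)=z^\gamma$, $0<\gamma<1$. They observed that association survives Lipschitz approximation, and deduced ergodicity and a central limit theorem that is functional in time. Neither paper gives a rate. To our knowledge, no rate was known for general non-Lipschitz $\sigma$, and \eqref{eq:edgeworth} with $m\geq1$ is new even for smooth $\sigma$.

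We do not prove uniqueness in law. As in \cite{MuP25}, our limit theorems concern the solutions obtained by approximation. Whenever uniqueness in law holds among $\bar I$-valued solutions, the unique solution is approximable by Theorem \ref{th:main}. This covers Lipschitz coefficients, H\"older coefficients of order above $3/4$ \cite{MyP11}, and super-Brownian motion. See \cite{Han26} for recent progress on uniqueness on the torus.

The proof of \eqref{eq:edgeworth} starts from the positivity of the Malliavin derivative \cite{CKNP23}. As in \cite{MuP25}, positivity yields a covariance inequality free of the Lipschitz constant, and we use a conditional form of it. Tikhomirov's iteration \cite{Tik80} (see also \cite{GoH83,Bir88}) then controls the characteristic function at low frequencies. At high frequencies we condition on the past at a time $t-\delta$ that depends on the frequency, an idea of Fournier and Printems \cite{FoP10}. They freeze the coefficient on $[t-\delta,t]$, which requires a modulus of continuity. We use instead that the last increment of $S_N$ is itself a weakly dependent sum of $N/\sqrt\delta$ terms. So it is nearly Gaussian, by the same expansion applied at a smaller scale.

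Section \ref{se:prelim} collects estimates that are uniform over $\Sigma_K$. Sections \ref{se:low} and \ref{se:high} treat low and high frequencies. Theorem \ref{th:krylov} is proved in Section \ref{se:krylov}, and solutions are constructed in Section \ref{se:exist}. The remaining proofs are completed in Section \ref{se:proof}.

\section{Preliminaries}\label{se:prelim}

In this section $\sigma\in\Sigma_K$, $u$ is the unique solution of \eqref{eq:SHE}, $N\geq1$, and times lie in $[0,T]$. Constants depend only on $K$, $T$ and the order $p\ge2$ of the moment considered. We write $P_tf=\p_t*f$ and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $(\F_t)$ is the augmented filtration of $W$.

The field $u$ is stationary in $x$ and satisfies
\begin{align}\label{eq:moments}
\|u(t,x)\|_p\le C,\qquad\|u(t,x)-u(s,y)\|_p\le C\big(|t-s|^{1/4}+|x-y|^{1/2}\big).
\end{align}
Indeed, the standard proofs by Burkholder's inequality and Gronwall's lemma use only the growth bound on $\sigma$; see \cite{Wal86,Shi94}. By Kolmogorov's theorem, the $C^{1/5}$ norm of $u$ on $[0,T]\times[k,k+1]$ has moments of all orders, bounded uniformly in $k$ and $\sigma$. Summing over $k\in\mathbb Z$ gives
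\begin{align}\label{eq:Gamma}
\E[\Gamma_N^p]\le CN,\qquad\text{where }\Gamma_N:=\sup_{s\le T,\,y\in\R}\frac{K(1+|u(s,y)|)}{1+\dist(y,[0,N])}.
\end{align}
By the stochastic Fubini theorem,
\begin{align}\label{eq:SN}
S_N(t)=\int_0^t\int_\R P_{t-s}\1_{[0,N]}(y)\,\sigma(u(s,y))\,W(\d s\,\d y),
\end{align}
and hence $\|S_N(t)\|_p\le C\sqrt N$. Each point of $[0,N]$ is an endpoint of a subinterval of length $1/2$, so
\begin{align}\label{eq:lower}
P_\tau\1_{[0,N]}\ge c\,\1_{[0,N]},\qquad 0\le\tau\le T.
\end{align}

We need the following fact from \cite[Section 3.2 and the proof of Theorem A.4]{CKNP23}: for Lipschitz $\sigma\ge0$, we have $u(t,x)\in\mathbb D^{1,2}$ and $D_{s,y}u(t,x)\ge0$ almost everywhere. The reason is that $D_{s,y}u$ is $\sigma(u(s,y))$ times the solution of a linear stochastic heat equation started from a Dirac mass, to which the comparison principle applies. Set $\p_\tau=0$ for $\tau\le0$.

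\begin{lemma}\label{lem:gradient}
Let $F=f(u(t_1,x_1),\dots,u(t_a,x_a))$, where $f:\R^a\to\mathbb C$ is $C^1$ with bounded derivatives. Then $F=\E F+\int h_F\,\d W$, where $h_F$ is predictable and
\[
|h_F(s,y)|\le\sigma(u(s,y))\sum_{i=1}^a\|\partial_if\|_\infty\,\p_{t_i-s}(x_i-y).
\]
If $f$ is real and nondecreasing in each variable, then $h_F\ge0$.
\end{lemma}

\begin{proof}
By the Clark--Ocone formula and the chain rule,
\[
h_F(s,y)=\sum_i\E\big[\partial_if\cdot D_{s,y}u(t_i,x_i)\,\big|\,\F_s\big].
\]
Comparing the Clark--Ocone formula for $u(t,x)$ with the mild equation shows that $\E[D_{s,y}u(t,x)\,|\,\F_s]=\p_{t-s}(x-y)\sigma(u(s,y))$. Both claims now follow from $Du\ge0$.
\end{proof}

Next we show that the noise is active on a positive proportion of space. Fix a $C^1$ function $\beta$, depending only on $K$, with
\[
K^{-2}\1_{\{|z-1|\le1/(2K)\}}\le\beta(z)\le K^{-2}\1_{\{|z-1|\le1/K\}}.
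\]
Thus $\beta\le\sigma^2$. Put $\Theta_N(s):=N^{-1}\int_0^N\beta(u(s,x))\,\d x$.

\begin{lemma}\label{lem:active}
There is $\theta=\theta(K,T)>0$ such that for all $s,s'\in[0,T]$,
\[
\E\Theta_N(s)\ge4\theta,\qquad\|\Theta_N(s)-\E\Theta_N(s)\|_p\le CN^{-1/2},\qquad\|\Theta_N(s)-\Theta_N(s')\|_p\le C|s-s'|^{1/4}.
\]
Consequently $\Var S_N(t)\ge ctN$.
\end{lemma}

\begin{proof}
Let $r=1/(4K)$. We can choose $L\ge1$ and then $\rho\in(0,1)$, depending only on $(K,T)$, so that with probability at least $1/2$ the following two things happen: $|S_L(s)|\le rL$, and $|u(s,x)-u(s,y)|\le r$ for all $x,y\in[0,L+1]$ with $|x-y|\le\rho$. On this event the mean value theorem gives $x\in[0,L]$ with $|u(s,x)-1|\le r$, and then $\beta(u(s,\cdot))=K^{-2}$ on $[x,x+\rho]$. By stationarity, $(L+1)\E\beta(u(s,0))\ge\rho/(2K^2)$. This is the first bound.

By Lemma \ref{lem:gradient}, $\Theta_N(s)-\E\Theta_N(s)$ is a stochastic integral whose integrand at $(\tau,y)$ is at most $CN^{-1}\sigma(u(\tau,y))P_{s-\tau}\1_{[0,N]}(y)$ in modulus. Burkholder's and Minkowski's inequalities give the second bound. The third follows from \eqref{eq:moments}. The variance bound follows from \eqref{eq:SN}, \eqref{eq:lower} and $\beta\le\sigma^2$.
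\end{proof}

We end with some conventions. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. No constant ever depends on a Lipschitz constant of $\sigma$. For complex random variables, $\Cov(F,G)=\E[FG]-\E F\,\E G$. Lebesgue measure is denoted by $|\cdot|$, and $\hat f(\zeta)=\int\e^{i\zeta z}f(z)\,\d z$.

\section{Expansion of the characteristic function}\label{se:low}

Let $n\ge1$ be real, and let $X=\{X(x)\}_{x\in[0,n]}$ be a centred real random field that is piecewise continuous in $L^2$. We write $X\in\mathcal D_p$ if $\sup_x\|X(x)\|_p\le1$ and
\begin{align}\label{eq:quasi}
\big|\Cov\big(f(X(x_1),\dots,X(x_a)),\,g(X(y_1),\dots,X(y_b))\big)\big|\le\sum_{i,j}\|\partial_if\|_\infty\|\partial_jg\|_\infty\,\e^{-|x_i-y_j|}
\end{align}
for all finite families of points and all complex $C^1$ functions $f,g$ with bounded derivatives. This is a variant of quasi-association \cite{BuS01}.

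\begin{lemma}\label{lem:decouple}
Let $q\ge1$ and $X\in\mathcal D_{2q+1}$. Let $U=(\int X\d\mu_i)_{i\le a}$ and $U'=(\int X\d\nu_j)_{j\le b}$, where $\mu_i,\nu_j$ are subprobability measures and the support of each $\mu_i$ is at distance at least $D$ from the support of each $\nu_j$. Let $f,g$ be $C^1$ functions such that $|f|+|\nabla f|$ and $|g|+|\nabla g|$ are at most $(1+|z|)^q$. Then
\[
|\Cov(f(U),g(U'))|\le C(a,b,q)\,\e^{-D/(2q+1)}.
\]
\end{lemma}

\begin{proof}
For $R\ge1$, let $\pi_R$ be a $C^1$ function equal to the identity on $[-R,R]$, with $|\pi_R'|\le1$ and $|\pi_R|\le2R$. Apply it to every coordinate of $U$ and $U'$. By \eqref{eq:quasi} and approximation by Riemann sums, the resulting covariance is $O(R^{2q}\e^{-D})$. The coordinates have bounded moments of order $2q+1$, so the truncation changes the covariance by $O(1/R)$. Take $R=\e^{D/(2q+1)}$.
\end{proof}

\begin{proposition}\label{prop:low}
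Let $m\ge3$, $X\in\mathcal D_{2m+1}$ and $S=\int_0^nX(x)\,\d x$. Put
\[
\phi(\xi):=\E\e^{i\xi S},\qquad\Psi(\xi):=\sum_{j=2}^m\kappa_j(S)\frac{(i\xi)^j}{j!}.
\]
With constants depending only on $m$, we have $|\kappa_j(S)|\lesssim n$ for $2\le j\le m$, and
\begin{align}\label{eq:low}
\big|\phi(\xi)-\e^{\Psi(\xi)}\big|\lesssim n^{1-m/3}\qquad\text{for }|\xi|\le n^{-2/5}.
\end{align}
In particular, $|\phi(\xi)|\lesssim\exp(-\frac12\xi^2\Var S)+n^{1-m/3}$ in this range.
\end{proposition}

\begin{proof}
\textbf{Step 1: cumulants.} Points $x_1,\dots,x_j$ of diameter $d>0$ can be split into two groups at distance at least $d/j$. By Lemma \ref{lem:decouple}, the moment of each subfamily of $X(x_1),\dots,X(x_j)$ factorizes over the two groups up to an error $O(\e^{-cd})$. The joint cumulant is a polynomial in these moments, and it vanishes when they factorize exactly. Hence
\begin{align}\label{eq:cluster}
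|\kappa(X(x_1),\dots,X(x_j))|\lesssim\e^{-cd}.
\end{align}
Integration over $[0,n]^j$ gives $|\kappa_j(S)|\lesssim n$.

\textbf{Step 2: a differential equation for $\phi$.} Let $L=n^{1/15}$ and $|\xi|\le1$. For $x\in[0,n]$, define
\[
T_k:=\int_{[0,n]\cap[x-kL,x+kL]}X(y)\,\d y,\qquad Y_0:=X(x),\qquad Y_k:=(Y_{k-1}-\E Y_{k-1})\big(1-\e^{-i\xi T_k}\big).
\]
We have $\|T_k\|_p\le2kL$ for $p=2m+1$. By H\"older's inequality and induction on $k$,
\begin{align}\label{eq:Yk}
\|Y_k\|_{p/(k+1)}\lesssim(L|\xi|)^k,\qquad\|\partial_\xi^jY_k\|_{p/(j+1)}\lesssim L^j,\qquad0\le j,k\le m.
\end{align}
Since $\e^{i\xi S}=\e^{i\xi(S-T_{k+1})}+(1-\e^{-i\xi T_{k+1}})\e^{i\xi S}$,
\begin{align}\label{eq:iterate}
\E[Y_k\e^{i\xi S}]=\phi(\xi)\,\E Y_k+\Cov\big(Y_k,\e^{i\xi(S-T_{k+1})}\big)+\E[Y_{k+1}\e^{i\xi S}].
\end{align}
Here $Y_k=f(X(x),T_1/n,\dots,T_k/n)$ with $|f|+|\nabla f|\lesssim n(1+|z|)$, and $\e^{i\xi(S-T_{k+1})}$ is a function of $(S-T_{k+1})/n$ obeying the same bound. The two variables involve parts of the field at distance at least $L$. By Lemma \ref{lem:decouple} with $q=1$, their covariance is $O(n^2\e^{-L/3})$.

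Now $\phi'(\xi)=i\int_0^n\E[Y_0\e^{i\xi S}]\,\d x$. Put $\alpha(\xi):=i\int_0^n\sum_{k<m}\E Y_k\,\d x$, and let $\alpha_0$ be its Taylor polynomial of degree $m-1$ at $0$. By \eqref{eq:Yk}, $|\alpha-\alpha_0|\lesssim n(L|\xi|)^m$. Iterating \eqref{eq:iterate} for $k=0,\dots,m-1$, we obtain
\begin{align}\label{eq:ode}
|\phi'(\xi)-\alpha_0(\xi)\phi(\xi)|\lesssim n(L|\xi|)^m+n^3\e^{-L/3},\qquad|\xi|\le1.
\end{align}

\textbf{Step 3: identification of $\alpha_0$.} Let $\varepsilon=\frac12n^{-2m-1}$. Since $\|S\|_p\le n$, on $[-\varepsilon,\varepsilon]$ we have $|\phi|\ge1/2$ and $|(\phi'/\phi)^{(m)}|\lesssim n^{m+1}$. The Taylor polynomial of degree $m-1$ of $\phi'/\phi$ is $\Psi'$. So \eqref{eq:ode} gives
\[
\sup_{[-\varepsilon,\varepsilon]}|\Psi'-\alpha_0|\lesssim n^{m+1}\varepsilon^m+n^3\e^{-L/3}.
\]
For a polynomial of degree at most $m-1$, the supremum over $[-1,1]$ is at most $C\varepsilon^{1-m}$ times the supremum over $[-\varepsilon,\varepsilon]$. Hence $|\Psi'-\alpha_0|\lesssim n^{-m}$ on $[-1,1]$.

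\textbf{Step 4: integration.} For $|\xi|\le n^{-2/5}$ we have $L|\xi|\le n^{-1/3}$, and therefore $|\phi'-\Psi'\phi|\lesssim n^{1-m/3}$. In this range $n|\xi|^3\le1$, so $\Psi(\xi)=-\frac12\xi^2\Var S+O(1)$. Thus the exponential in
\[
\phi(\xi)-\e^{\Psi(\xi)}=\int_0^\xi\e^{\Psi(\xi)-\Psi(\eta)}(\phi'-\Psi'\phi)(\eta)\,\d\eta
\]
is bounded. This proves \eqref{eq:low} and the last assertion.
\end{proof}

The proposition applies to the solution as follows.

\begin{lemma}\label{lem:class}
Let $\sigma\in\Sigma_K$, $p\geq2$, $t_i\in[0,T]$, $x_i\in[0,1]$ and $\sum_{i=1}^k|a_i|\le1$. There is $c=c(K,T,p)>0$ such that, for all $N\geq1$, the field
\[
X(z)=c\sum_{i=1}^ka_i\1_{[0,x_iN]}(z)\,[u(t_i,z)-1],\qquad z\in[0,N],
\]
belongs to $\mathcal D_p$.
\end{lemma}

\begin{proof}
Combine \eqref{eq:moments}, Lemma \ref{lem:gradient}, the identity $\Cov(F,G)=\E\iint h_Fh_G$, and the bound $\int_0^{t\wedge t'}\p_{t+t'-2s}(z)\,\d s\lesssim\e^{-|z|}$ for $t,t'\le T$.
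\end{proof}

\section{Decay of the characteristic function}\label{se:high}

The law of $S_N(t)$ can have an atom. For super-Brownian motion, $[0,N]$ carries no mass with positive probability. We therefore remove an event of small probability, which must be the same for all frequencies.

\begin{proposition}\label{prop:high}
Let $\sigma\in\Sigma_K$, $t>0$ and $N\ge1$. There is an event $G_N$ such that for every $\gamma>0$,
\[
\P(G_N^c)\lesssim N^{-\gamma},\qquad\big|\E\big[\1_{G_N}\e^{i\xi S_N(t)}\big]\big|\lesssim\big(|\xi|N^{3/2}\big)^{-\gamma}\quad\text{for }|\xi|\ge N^{-5/12}.
\]
The constants depend only on $(K,t,\gamma)$. If $\sigma\ge K^{-1}$ on $\R$, we may take $G_N=\Omega$.
\end{proposition}

\begin{proof}
Take $T=t$. Given $|\xi|\ge N^{-5/12}$, define
\[
n:=\big(|\xi|N^{3/2}\big)^{20/21},\qquad\delta:=(N/n)^2,\qquad r:=t-\delta.
\]
A direct computation gives
\begin{align}\label{eq:scales}
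n\ge N^{65/63},\qquad\delta\le n^{-4/65}\le N^{-4/65},\qquad|\xi|\,n^{1/20}\delta^{3/4}=n^{-2/5},\qquad\xi^2N\delta=n^{1/10}.
\end{align}
We need a bound $O(n^{-\gamma})$ for every $\gamma$. So we may assume that $n$ is large, and in particular that $\delta<t\wedge1$. The subscript $r$ will denote conditioning on $\F_r$.

\textbf{Step 1: the last increment.} Fix $m\ge3$, let $p=2m+1$, and put
\[
X(x):=n^{-1/20}\delta^{-1/4}\big[u(t,\sqrt\delta\,x)-\E_ru(t,\sqrt\delta\,x)\big],\qquad x\in[0,n].
\]
Note that $\sqrt\delta\,n=N$. For $z\in[0,N]$ and $r\le s<t$, the definition of $\Gamma_N$ gives
\[
\sigma(u(s,y))\,\p_{t-s}(z-y)\le\Gamma_N(1+|z-y|)\,\p_{t-s}(z-y)\lesssim\Gamma_N\,\p_{2(t-s)}(z-y).
\]
By the conditional Burkholder inequality, $\E_r|X(x)|^p\lesssim n^{-p/20}\E_r[\Gamma_N^p]$.

Next let $F=f((u(t,\sqrt\delta x_i))_i)$ and $G=g((u(t,\sqrt\delta y_j))_j)$, with $f,g$ as in \eqref{eq:quasi}. Then $\Cov_r(F,G)=\E_r\int_r^t\int_\R h_Fh_G$, and $\int_0^\delta\p_{4\tau}(\sqrt\delta z)\,\d\tau\lesssim\sqrt\delta\,\e^{-|z|}$. So Lemma \ref{lem:gradient} gives
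\[
|\Cov_r(F,G)|\lesssim\sqrt\delta\;\E_r[\Gamma_N^2]\sum_{i,j}\|\partial_if\|_\infty\|\partial_jg\|_\infty\,\e^{-|x_i-y_j|}.
\]
By continuity in the points and separability in $f,g$, these bounds hold almost surely for all choices at once, under a regular conditional law of $u$ given $\F_r$. Under this law $\E_ru(t,\cdot)$ is deterministic. Hence, for large $n$, the field $X$ is conditionally of class $\mathcal D_p$ on the event
\[
\Omega_0:=\big\{\E_r[\Gamma_N^p]\le n^{p/40}\big\}.
\]
By Jensen's inequality and \eqref{eq:Gamma}, $\P(\Omega_0^c)\lesssim Nn^{-pq/40}$ for every $q\ge1$. As $N\le n$, this is $O(n^{-\gamma})$ for every $\gamma$.

Since $S_N(t)-\E_rS_N(t)=n^{1/20}\delta^{3/4}\int_0^nX(x)\,\d x$, Proposition \ref{prop:low} and \eqref{eq:scales} yield
\begin{align}\label{eq:conditional}
\big|\E_r\e^{i\xi S_N(t)}\big|\lesssim\exp\big(-\tfrac12\xi^2\Var_rS_N(t)\big)+n^{1-m/3}\qquad\text{on }\Omega_0.
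\end{align}
If $\sigma\ge K^{-1}$, then $\Var_rS_N(t)\ge cN\delta$ by \eqref{eq:SN} and \eqref{eq:lower}. Since $\xi^2N\delta=n^{1/10}$ and $m$ is arbitrary, the proof is complete in that case.

\textbf{Step 2: the event $G_N$.} Let $\delta_k=2^{-k}N^{-4/65}$ for $k\ge0$, and let $\theta$ be as in Lemma \ref{lem:active}. If $\delta_0>t\wedge\theta^8$, then $N$ is bounded in terms of $(K,t)$, and we take $G_N=\emptyset$. Otherwise put
\[
E_k:=\bigcap_{j=0}^k\big\{\Theta_N(t-\delta_j)\ge2\theta+\delta_j^{1/8}\big\},\qquad G_N:=\bigcap_{k\ge0}E_k.
\]
By Lemma \ref{lem:active}, $\P(E_0^c)\lesssim N^{-\gamma}$ for every $\gamma$. On $E_j\setminus E_{j+1}$ we have
\[
\Theta_N(t-\delta_j)-\Theta_N(t-\delta_{j+1})\ge(1-2^{-1/8})\delta_j^{1/8}.
\]
By the same lemma, this has probability $O(\delta_j^\gamma)$ for every $\gamma$. Hence $\P(E_k\setminus G_N)\lesssim\delta_k^\gamma$. Taking $k=0$ gives the bound on $\P(G_N^c)$.

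\textbf{Step 3: conclusion.} Choose $k$ with $\delta\le\delta_k<2\delta$, so that $E_k\in\F_r$. Let
\[
\Delta:=\delta^{-1}\int_r^t\E_r|\Theta_N(s)-\Theta_N(t-\delta_k)|\,\d s.
\]
Lemma \ref{lem:active} gives $\|\Delta\|_q\lesssim\delta^{1/4}$ for all $q$, so $\P\{\Delta>\theta\}\lesssim\delta^\gamma$ for every $\gamma$. On $E_k\cap\{\Delta\le\theta\}$, by \eqref{eq:SN} and \eqref{eq:lower},
\[
\Var_rS_N(t)\ge cN\int_r^t\E_r\Theta_N(s)\,\d s\ge c\theta N\delta.
\]
Together with \eqref{eq:conditional}, this shows that
\[
\big|\E\big[\1_{G_N}\e^{i\xi S_N(t)}\big]\big|\lesssim\P(E_k\setminus G_N)+\P(\Omega_0^c)+\P\{\Delta>\theta\}+\e^{-cn^{1/10}}+n^{1-m/3}.
\]
Since $\delta\le n^{-4/65}$ and $m$ is arbitrary, the proposition follows.
\end{proof}

\section{The Krylov estimate}\label{se:krylov}

The value of a stochastic convolution at $(t,x)$ is the terminal value of a martingale. The speed of this martingale is an average of $H^2$ over a shrinking neighbourhood of $(t,x)$. By Littlewood--Paley theory, for most $(t,x)$ the changes of such averages from one scale to the next are square summable. We show that this is enough for absolute continuity. The mechanism is analogous to the role of Carleson conditions in the theory of elliptic measure \cite{FKP91}.

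Fix $\Lambda\ge1$. Constants in this section may depend on $\Lambda$. Choose a smooth function $k$ on $[0,1]$ such that
\[
k(s)=-\e^s\text{ near }0,\qquad k=0\text{ near }1,\qquad\int_0^1k=1,\qquad\int_0^1k^-\le\frac1{2\Lambda^2},
\]
where $k^-$ is the negative part. Then $\chi:=k'-k$ belongs to $C_c^\infty(0,1)$, and $\int\chi=0$.

\begin{lemma}\label{lem:martingale}
Let $(M_\ell)_{\ell\ge0}$ be a continuous $L^2$-bounded martingale with $\d\langle M\rangle_\ell=\e^{-\ell}a_\ell\,\d\ell$. For $\ell\ge1$, put $\epsilon_\ell:=\int_0^1\chi(s)a_{\ell-s}\,\d s$. Then for all Borel $A\subset\R$ and $R>0$,
\[
\P\Big\{M_\infty\in A,\ \ \Lambda^{-1}\le a_\ell\le\Lambda\text{ for a.e. }\ell,\ \ \int_1^\infty\epsilon_\ell^2\,\d\ell\le R\Big\}\le C\e^{CR}|A|^{1/4}.
\]
\end{lemma}

\begin{proof}
By outer regularity we may assume that $A$ is open and $0<|A|<\infty$.

\textbf{Step 1: a majorant of $\1_A$.} Let $g=(\mathcal M\1_A)^{1/2}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $0<g\le1$, and $g=1$ on $A$. For every bounded interval $J$,
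\[
\frac1{|J|}\int_Jg\le C\operatorname*{ess\,inf}_Jg,\qquad\frac1{|J|}\int_Jg\le C\Big(\frac{|A|}{|J|}\Big)^{1/2},
\]
with an absolute constant. The first inequality is the theorem of Coifman and Rochberg \cite{CoR80}. The second follows from the weak $(1,1)$ bound for $\mathcal M$.

Let $U(v,z)=P_vg(z)$, and let $\bar g$ be the average of $g$ over $[z-\sqrt v,z+\sqrt v]$. By the first inequality, the average of $g$ over any interval containing this one is at most $C\bar g$. The Gaussian decay of $\p_1$ and its derivatives then gives
\begin{align}\label{eq:harnack}
v^{j/2}|\partial_z^jU|\lesssim\bar g\lesssim U\quad(0\le j\le3),\qquad U(v,z)\lesssim|A|^{1/2}v^{-1/4}.
\end{align}

\textbf{Step 2: a strict supersolution.} Put $h=\log U$, $q=\sqrt v\,h_z$, $w=vh_{zz}$ and $\mathcal L=\partial_v-\frac12\partial_z^2$. We have $\mathcal Lh=\frac12h_z^2$ and $\mathcal Lh_z=h_zh_{zz}$, and hence
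\[
v\mathcal L(q^2)=q^2+2q^2w-w^2.
\]
By \eqref{eq:harnack}, the functions $q$, $w$ and $vq_v$ are bounded by an absolute constant. Define
\[
\Phi:=\exp\big\{\tfrac12(h-\eta q^2)\big\},
\]
where $\eta>0$ is a small absolute constant. Then $\Phi\asymp U^{1/2}$, and
\begin{align*}
v\mathcal L\Phi&=\tfrac12\Phi\Big[\Big(\tfrac12-\eta-2\eta w-\tfrac14(1-2\eta w)^2\Big)q^2+\eta w^2\Big],\\
v\Phi_v&=\tfrac12\Phi\Big[\tfrac12(w+q^2)-2\eta q\,vq_v\Big].
\end{align*}
For $\eta$ small enough, it follows that
\begin{align}\label{eq:bellman}
v\mathcal L\Phi\ge c\,\Phi\,(q^2+w^2),\qquad|v\Phi_v|\le C\,\Phi\,(|q|+|w|).
\end{align}

\textbf{Step 3: a supermartingale.} For $\ell\ge1$, let $b_\ell=\int_0^1k(s)a_{\ell-s}\,\d s$ and $V_\ell=\e^{-\ell}b_\ell$. The process $V$ serves as an adapted prediction of the remaining quadratic variation. It is absolutely continuous, and since $k(0)=-1$ and $k(1)=0$,
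\[
\d V_\ell+\d\langle M\rangle_\ell=\e^{-\ell}\epsilon_\ell\,\d\ell.
\]
Let $\nu=\inf\{\ell:\int_0^\ell\1\{a_s\notin[\Lambda^{-1},\Lambda]\}\,\d s>0\}$. We work on the event $\{\nu\ge1\}$, which is determined at time $1$. For $1\le\ell\le\nu$, the choice of $k$ ensures that $(2\Lambda)^{-1}\le b_\ell\le2\Lambda$. By It\^o's formula, the finite variation part of $\Phi(V_\ell,M_\ell)$ is
\[
-\mathcal L\Phi\,\d\langle M\rangle+\Phi_v\,(\d V+\d\langle M\rangle)=\Big(-\frac{a_\ell}{b_\ell}\,V_\ell\mathcal L\Phi+\frac{\epsilon_\ell}{b_\ell}\,V_\ell\Phi_v\Big)\d\ell\le C\Phi\,\epsilon_\ell^2\,\d\ell.
\]
The inequality follows from \eqref{eq:bellman} by completing the square. Therefore
\[
\1_{\{\nu\ge1\}}\,\Phi(V_{\ell\wedge\nu},M_{\ell\wedge\nu})\exp\Big(-C\int_1^{\ell\wedge\nu}\epsilon_s^2\,\d s\Big),\qquad\ell\ge1,
\]
is a nonnegative supermartingale. By \eqref{eq:harnack}, its initial value is at most $C|A|^{1/4}$. On the event in the statement, $\nu=\infty$ and $V_\ell\to0$. There we also have $U(V_\ell,M_\ell)\to1$, because $A$ is open. So on that event the lower limit of the supermartingale is at least $c\,\e^{-CR}$. Fatou's lemma completes the proof.
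\end{proof}

Let $\mathcal K(s,y)=(2s)^{-1}\chi(\frac12\log s)\,\p_{s/2}(y)$ for $s>0$, and $\mathcal K(s,y)=0$ for $s\leq0$. This is a Schwartz function on $\R^2$ with integral zero. For measurable $f:\R^2\to\R$, define
\[
\mathcal K_\tau(s,y):=\tau^{-3/2}\mathcal K(s/\tau,y/\sqrt\tau),\qquad\mathcal Ef:=\int_0^1|\mathcal K_\tau*f|^2\,\frac{\d\tau}\tau.
\]

\begin{lemma}\label{lem:square}
Let $Q\subset\R^2$ be a bounded rectangle.
\begin{itemize}
\item[{\rm(a)}] If $|f(s,y)|\le(1+|y|)^2$, then $\int_Q\mathcal Ef\le C_Q$.
\item[{\rm(b)}] If $|f|\le1$, then $|Q\cap\{\mathcal Ef>R\}|\le C_Q\e^{-cR}$, with $c>0$ independent of $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Q'$ be the unit neighbourhood of $Q$. Since $\hat{\mathcal K}$ is Schwartz and vanishes at the origin, $\int_0^\infty|\hat{\mathcal K}(\tau\omega,\sqrt\tau\zeta)|^2\,\d\tau/\tau$ is bounded in $(\omega,\zeta)$. Plancherel's theorem therefore bounds the contribution of $f\1_{Q'}$. For the rest, $|\mathcal K_\tau*(f-f\1_{Q'})|\le C_Q\sqrt\tau$ on $Q$.

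(b) Take a box with sides $\rho^2\times\rho$, where $\rho\le1$, and split the integral defining $\mathcal Ef$ at $\tau=\rho^2$. By (a) and parabolic scaling, the part $\tau<\rho^2$ has bounded average over the box. The part $\tau>\rho^2$ oscillates over the box by at most $C\int_{\rho^2}^1\rho\,\tau^{-3/2}\,\d\tau\le2C$. Thus $\mathcal Ef$ has bounded mean oscillation over parabolic dyadic boxes, and bounded average over unit boxes. The John--Nirenberg inequality gives the claim.
\end{proof}

\begin{proposition}\label{prop:krylov}
Let $H$ be predictable on $[0,T]\times\R$ with bounded second moments, and extend it by zero to $\R^2$. Define $Y$ as in Theorem \ref{th:krylov}. For $0<t\le T$, $x\in\R$ and $0<\delta\le t\wedge1$, let $E$ be the event that
\[
\Lambda^{-1}\le P_{\tau/2}[H^2(t-\tau,\cdot)](x)\le\Lambda\qquad\text{for all }\tau\in(0,\delta].
\]
Then for all Borel $A\subset\R$ and $R>0$,
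\[
\P\big(E\cap\{Y(t,x)\in A,\ \mathcal E(H^2)(t,x)\le R\}\big)\le C\e^{CR}\delta^{-1/16}|A|^{1/4}.
\]
\end{proposition}

\begin{proof}
Put $\tau_\ell=\delta\e^{-2\ell}$ and $M_\ell=(\pi/\delta)^{1/4}\,\E[Y(t,x)\,|\,\F_{t-\tau_\ell}]$. Since $\p_\tau^2=(4\pi\tau)^{-1/2}\p_{\tau/2}$, we have
\[
\d\langle M\rangle_\ell=\e^{-\ell}a_\ell\,\d\ell\qquad\text{with}\quad a_\ell=P_{\tau_\ell/2}[H^2(t-\tau_\ell,\cdot)](x).
\]
A change of variables gives $\epsilon_\ell=(\mathcal K_{\tau_\ell}*H^2)(t,x)$, so $\int_1^\infty\epsilon_\ell^2\,\d\ell\le\mathcal E(H^2)(t,x)$. Apply Lemma \ref{lem:martingale} to the set $(\pi/\delta)^{1/4}A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:krylov}]
Take $\Lambda=K^2$ and $\delta=t\wedge1$, so that $E=\Omega$. Let $\mu(A)=\int_0^T\int_0^1\P\{Y(t,x)\in A\}\,\d x\,\d t$. By Proposition \ref{prop:krylov} and Lemma \ref{lem:square}(b),
\[
\mu(A)\le C(K,T)\big(\e^{CR}|A|^{1/4}+\e^{-cR}\big),
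\]
where $c$ and $C$ depend only on $K$. Optimizing in $R$ gives $\mu(A)\lesssim|A|^\alpha$ for some $\alpha=\alpha(K)\in(0,1)$. If $p=2/\alpha$ and $\|f\|_{L^p(\R)}\le1$, then $\mu\{|f|>s\}\lesssim1\wedge s^{-2}$. Integrating in $s$ and using homogeneity completes the proof.
\end{proof}

\section{Existence of approximable solutions}\label{se:exist}

\begin{proposition}\label{prop:exist}
Under {\rm(A)}, equation \eqref{eq:SHE} has an approximable weak solution with values in $\bar I$. If $K^{-1}\le|\sigma|\le K$, the approximating coefficients can be taken with values in $[K^{-1},K]$.
\end{proposition}

\begin{proof}
Define
\[
\sigma_n(z):=\min\{1,n\dist(z,I^c)\}\cdot\frac n2\int_{z-1/n}^{z+1/n}(|\sigma(y)|\wedge n)\,\d y,
\]
where the first factor is $1$ if $I=\R$. These functions are Lipschitz, vanish outside $I$, and converge to $|\sigma|$ almost everywhere in $I$. On each compact subset of $I$ they are bounded away from zero, uniformly for large $n$. For large $n$ they all belong to one class $\Sigma_K$. If $K^{-1}\le|\sigma|\le K$, they satisfy the same bounds.

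Let $u_n$ be the solution with coefficient $\sigma_n$. The finite endpoints of $I$ are constant solutions, so $u_n$ takes values in $\bar I$ by the comparison principle \cite{Mue91,Shi94}. By \eqref{eq:moments} the sequence is tight. Passing to a subsequence and using Skorokhod's theorem, we may assume that $u_n\to u$ locally uniformly, almost surely. The limit takes values in $\bar I$ and satisfies \eqref{eq:moments}. Statements about the law of a single $u_n$ can still be proved on its original space.

Fix $Q=[t_0,T]\times[-L,L]$ with $t_0>0$, and let $\mu$ be the product of $\P$ and Lebesgue measure on $Q$. We claim that
\begin{align}\label{eq:claim}
\sigma_n^2(u_n)\to\sigma^2(u)\quad\text{in }L^1(\mu).
\end{align}
By \eqref{eq:moments}, convergence in measure suffices.

\textbf{Step 1: convergence on $\{u\in I\}$.} Let $J$ be an open interval with compact closure in $I$. Choose $\rho,c_0>0$ and $n_0$ such that $\sigma_n\ge c_0$ on the closed $\rho$-neighbourhood of $J$ for $n\ge n_0$. Let $\eta>0$. By \eqref{eq:moments} and \eqref{eq:Gamma}, there are $R_0$ and $\delta\le t_0\wedge1$ such that, for each $n\ge n_0$, both of the following hold on an event of probability at least $1-\eta$:
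\begin{itemize}
\item $\sigma_n^2(u_n(s,y))\le R_0(1+|y|)^2$ on $[0,T]\times\R$;
\item $|u_n(s,y)-u_n(t,x)|\le\rho$ whenever $(t,x)\in Q$, $t-\delta\le s\le t$ and $|y-x|\le\sqrt\delta$.
\end{itemize}
Put $H=\sigma_n(u_n)$. On this event, if $(t,x)\in Q$ and $u_n(t,x)\in J$, then
\[
c_0^2/2\le P_{\tau/2}[H^2(t-\tau,\cdot)](x)\le C_QR_0\qquad\text{for }0<\tau\le\delta.
\]
Choose $\Lambda$ accordingly. On the same event, Lemma \ref{lem:square}(a) bounds $\int_Q\mathcal E(H^2)$ by a constant. Proposition \ref{prop:krylov} and Markov's inequality now give, for Borel $A\subset J$ and $R>0$,
\[
\mu\{u_n\in A\}\le\eta|Q|+C_\eta R^{-1}+C_\eta\e^{C_\eta R}|A|^{1/4},
\]
with $C_\eta$ independent of $n\ge n_0$. Hence $\sup_{n\ge n_0}\mu\{u_n\in A\}\le\varpi(|A|)$ for a function $\varpi$ with $\varpi(0+)=0$. If $A$ is open, Fatou's lemma also gives $\mu\{u\in A\}\le\varpi(|A|)$.

By Egorov's theorem, there is a compact set $J_0\subset J$ on which $\sigma_n\to|\sigma|$ uniformly, with $|J\setminus J_0|$ as small as we wish. The restriction of $|\sigma|$ to $J_0$ is then continuous, so
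\[
\big(\sigma_n(u_n)-|\sigma(u)|\big)\1_{\{u_n\in J_0,\,u\in J_0\}}\to0\qquad\mu\text{-a.e.}
\]
The rest of $\{u\in J\}$ has measure at most $2\varpi(|J\setminus J_0|)+\mu\{u\in J,u_n\notin J\}$, and the last term tends to $0$. This proves convergence in measure on $\{u\in J\}$, and hence on $\{u\in I\}$.

\textbf{Step 2: convergence at the endpoints.} Let $z_0$ be a finite endpoint of $I$, and put $Z=\1_{\{u=z_0\}}$. Since $\sigma(z_0)=0$, we must show that $\int Z\sigma_n^2(u_n)\,\d\mu\to0$. For $0<h\le1$, put
\[
\Delta_hu(t,x):=h^{-1/4}\big[u(t+h,x)-P_hu(t,\cdot)(x)\big].
\]
By \eqref{eq:moments}, $\Delta_hu$ is bounded in $L^4(\mu)$ uniformly in $h$, and $\Delta_hu_n\to\Delta_hu$ in $L^4(\mu)$ for fixed $h$. Observe that
\[
Z(t,x)\,|u(t+s,x+y)-u(t,x)|\le|Z(t+s,x+y)-Z(t,x)|\,|u(t+s,x+y)-u(t,x)|.
\]
The function $\omega(s,y):=\|Z(\cdot+s,\cdot+y)-Z\|_{L^4(\mu)}$ is bounded, and it tends to $0$ at the origin by continuity of translations. By H\"older's inequality and \eqref{eq:moments},
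\begin{align}\label{eq:level}
\|Z\Delta_hu\|_{L^2(\mu)}\lesssim\omega(h,0)+\int_\R\omega(0,\sqrt h\,y)\,|y|^{1/2}\p_1(y)\,\d y\to0\qquad\text{as }h\to0.
\end{align}

For $0<\eta\le1$, let $f_\eta(z)=(1-|z-z_0|/\eta)_+$. By It\^o's isometry,
\[
\E\big[f_\eta(u_n(t,x))\,\Delta_hu_n(t,x)^2\big]=\int_0^h\int_\R\frac{\p_{h-s}^2(y)}{\sqrt h}\,\E\big[f_\eta(u_n(t,x))\,\sigma_n^2(u_n(t+s,x+y))\big]\,\d y\,\d s.
\]
The kernel has total mass $\pi^{-1/2}$. By \eqref{eq:moments}, replacing $f_\eta(u_n(t,x))$ on the right by $f_\eta(u_n(t+s,x+y))$ costs $O(h^{1/4}/\eta)$. After integration over $Q$, removing the shift $(s,y)$ costs $O(\sqrt h)$. So, uniformly in $n$,
\[
\int f_\eta(u_n)\sigma_n^2(u_n)\,\d\mu=\sqrt\pi\int f_\eta(u_n)(\Delta_hu_n)^2\,\d\mu+O(h^{1/4}/\eta).
\]
Since $f_\eta(u_n)\to f_\eta(u)\ge Z$, we deduce that
\[
\limsup_{n\to\infty}\int Z\sigma_n^2(u_n)\,\d\mu\lesssim\|Z\Delta_hu\|_{L^2(\mu)}^2+\|f_\eta(u)-Z\|_{L^2(\mu)}+h^{1/4}/\eta.
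\]
Let $h\to0$, using \eqref{eq:level}, and then let $\eta\to0$. This completes the proof of \eqref{eq:claim}.

\textbf{Step 3: the limit equation.} For $\varphi\in C_c^\infty(\R)$, let
\[
M_t(\varphi):=\int_\R[u(t,x)-1]\varphi(x)\,\d x-\frac12\int_0^t\int_\R u(s,x)\varphi''(x)\,\d x\,\d s.
\]
The same expression with $u_n$ is a martingale with bracket $\int_0^t\int_\R\sigma_n^2(u_n)\varphi^2$. By \eqref{eq:moments} and \eqref{eq:claim}, with $t_0$ arbitrarily small, $M(\varphi)$ is a continuous martingale in the filtration of $u$, with bracket $\int_0^t\int_\R\sigma^2(u)\varphi^2$. Thus $M$ extends to an orthogonal martingale measure. As in \cite{KoS88}, take an independent white noise $W'$ and set
\[
\d W=\1_{\{\sigma(u)\ne0\}}\sigma(u)^{-1}\,\d M+\1_{\{\sigma(u)=0\}}\,\d W'.
\]
Then $W$ is a white noise and $\d M=\sigma(u)\,\d W$. The standard passage to the mild form (see \cite[Theorem 2.1]{Shi94}) needs only the moment bounds, and shows that $u$ is a weak solution.
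\end{proof}

\section{Proof of Theorem \ref{th:main} and its consequences}\label{se:proof}

By uniform integrability, an approximable solution inherits stationarity, \eqref{eq:moments}, and every bound on moments or cumulants that is uniform over $\Sigma_K$. It also satisfies \eqref{eq:SN} with its own coefficient.

\begin{proof}[Proof of Theorem \ref{th:main}]
Existence is Proposition \ref{prop:exist}.

(i) Let $V_N(t,x)=N^{-1/2}S_{xN}(t)$. By Lemma \ref{lem:class} and Proposition \ref{prop:low}, the $j$th cumulant of any linear combination $\sum_ia_iV_N(t_i,x_i)$ is $O(N^{1-j/2})$. By \eqref{eq:SN} and scaling, the covariance of $V_N(t,x)$ and $V_N(t',x')$ equals
\[
\int_0^{t\wedge t'}\E[\sigma^2(u(s,0))]\,\big\langle P_{(t-s)/N^2}\1_{[0,x]},P_{(t'-s)/N^2}\1_{[0,x']}\big\rangle_{L^2(\R)}\,\d s,
\]
which tends to $v(t\wedge t')(x\wedge x')$. The finite-dimensional distributions therefore converge by the method of moments.

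For tightness we argue as in \cite[Section 4]{LiP23}. Plancherel's theorem gives
\[
\|P_rf\|_{L^2}\le\|f\|_{L^2},\qquad\int_0^\infty\|P_{r+h}f-P_rf\|_{L^2}^2\,\d r\le h\|f\|_{L^2}^2.
\]
With \eqref{eq:SN} and the inequalities of Burkholder and Minkowski, this yields
\[
\|V_N(t,x)-V_N(s,y)\|_p^2\lesssim|t-s|+|x-y|
\]
for every $p\geq2$, uniformly in $N$. Kolmogorov's criterion applies.

(ii) The bounds on $\Var S_N(t)$ and $\lambda_j$ follow from Lemmas \ref{lem:active} and \ref{lem:class} and Proposition \ref{prop:low}. To prove \eqref{eq:edgeworth}, suppose first that $\sigma\in\Sigma_K$. Let $G_N$ be as in Proposition \ref{prop:high}, and put $\phi_N(\zeta)=\E[\1_{G_N}\e^{i\zeta F_N(t)}]$. We show that for all $l,m\ge0$,
\begin{align}\label{eq:fourier}
\int_\R(1+|\zeta|)^l\,\big|\phi_N(\zeta)-\hat\psi_{N,m}(\zeta)\big|\,\d\zeta\le C(K,t,l,m)\,N^{-(m+1)/2}.
\end{align}

Let $\zeta_N=N^{-5/12}\sqrt{\Var S_N(t)}\asymp N^{1/12}$. For $|\zeta|\ge\zeta_N$, Proposition \ref{prop:high} gives $|\phi_N(\zeta)|\lesssim(N|\zeta|)^{-\gamma}$ for every $\gamma$, while $|\hat\psi_{N,m}(\zeta)|\lesssim(1+|\zeta|)^{3m}\e^{-\zeta^2/2}$. So this range contributes $O(N^{-\gamma})$ for every $\gamma$.

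For $|\zeta|\le\zeta_N$ we may assume that $N$ is large, since otherwise the range and the integrand are bounded. As $5/12>2/5$, Lemma \ref{lem:class} and Proposition \ref{prop:low} apply with any order $m'\ge m+3$. They give
\[
\phi_N(\zeta)=\e^{-\zeta^2/2}\,\Xi(1)+O\big(N^{1-m'/3}+\P(G_N^c)\big),\qquad\Xi(s):=\exp\Big\{\sum_{j=1}^{m'-2}s^j\lambda_{j+2}\frac{(i\zeta)^{j+2}}{(j+2)!}\Big\}.
\]
Put $\varepsilon=N^{-1/2}(1+|\zeta|)^3$, which is bounded in this range. The coefficient of $s^j$ in the exponent is $O(\varepsilon^j)$, so $|\Xi^{(m+1)}|\lesssim\varepsilon^{m+1}$ on $[0,1]$. The Taylor polynomial of $\Xi$ of degree $m$, evaluated at $s=1$, is exactly $\e^{\zeta^2/2}\hat\psi_{N,m}(\zeta)$. Hence
\[
\big|\phi_N(\zeta)-\hat\psi_{N,m}(\zeta)\big|\lesssim\varepsilon^{m+1}\e^{-\zeta^2/2}+N^{1-m'/3}.
\]
Taking $m'$ large proves \eqref{eq:fourier}.

By Fourier inversion, the measure $\P(\{F_N(t)\in\cdot\}\cap G_N)$ has a smooth density $\tilde\rho_N$, and $\|\tilde\rho_N-\psi_{N,m+1}\|_\infty\lesssim N^{-(m+2)/2}$. Integrate this bound over $[-\sqrt N,\sqrt N]$. Outside that interval, $\tilde\rho_N$ and $|\psi_{N,m+1}|$ have mass $O(N^{-\gamma})$ for every $\gamma$, because all moments of $F_N(t)$ are bounded. Moreover, $\P(G_N^c)$ and $\|\psi_{N,m+1}-\psi_{N,m}\|_{L^1(\R)}$ are $O(N^{-(m+1)/2})$. This proves \eqref{eq:edgeworth}, uniformly over $\Sigma_K$.

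Finally, let $u$ be $K$-approximable. Along the approximating sequence, $F_N(t)$ converges in law together with all its moments. Hence $\psi_{N,m}$ converges in $L^1(\R)$. The total variation norm is lower semicontinuous under weak convergence, so \eqref{eq:edgeworth} passes to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
By stationarity and \eqref{eq:cluster}, $\kappa_j(S_N(t))=c_jN+O(1)$, and $c_2>0$ by Theorem \ref{th:main}. Thus $\lambda_3=c_3c_2^{-3/2}N^{-1/2}+O(N^{-3/2})$. Since $\psi_{N,1}=\p_1-\frac16\lambda_3\p_1'''$, the case $m=1$ of \eqref{eq:edgeworth} gives
\[
d_{\rm TV}\big(F_N(t),{\rm N}(0,1)\big)=\frac{|\lambda_3|}{12}\int_\R|\p_1'''|+O(N^{-1}).
\]
The integral equals $2\p_1(0)+8\p_1(\sqrt3)$, which yields the stated constant.

Let $g_s=P_{t-s}\1_{[0,N]}$. It\^o's formula for the cube of the martingale $\E[S_N(t)\,|\,\F_s]=\int g_s(x)[u(s,x)-1]\,\d x$ gives
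\begin{align}\label{eq:third}
\kappa_3(S_N(t))=3\int_0^t\int_{\R^2}g_s(x)g_s(y)^2\Cov\big(u(s,x),\sigma^2(u(s,y))\big)\,\d x\,\d y\,\d s.
\end{align}
By Lemma \ref{lem:gradient} and approximation, $\Cov(u(s,x),f(u(s,y)))\ge0$ for every nondecreasing $C^1$ function $f$ with bounded derivative. Taking limits, the same holds when $f$ is the indicator of an open or closed upper half-line. If $\sigma^2$ is strictly increasing on $\bar I$, the layer-cake formula shows that the covariance in \eqref{eq:third} is nonnegative. It is a continuous function of $x-y$. For $s>0$ it is positive at $x=y$, because $u(s,y)$ is not constant. With \eqref{eq:lower}, this gives $c_3>0$.

For super-Brownian motion, $\sigma^2(u)=u$ has mean $1$, so $c_2=t$. The covariance in \eqref{eq:third} is $\int_0^s\p_{2r}(x-y)\,\d r$, so $c_3=3\int_0^ts\,\d s=3t^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:elliptic}]
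Existence is contained in Proposition \ref{prop:exist}. If $u$ solves \eqref{eq:SHE}, then
\[
\tilde u(s,x):=1+t^{-1/4}\big[u(ts,\sqrt t\,x)-1\big]
\]
solves \eqref{eq:SHE} with another white noise and the coefficient $z\mapsto\sigma(1+t^{1/4}(z-1))$. This transformation preserves the class of Lipschitz functions with values in $[K^{-1},K]$. The variable $F_N(t)$ for $u$ equals $F_{N/\sqrt t}(1)$ for $\tilde u$. So it suffices to treat $t=1$ and $N\ge1$.

For the approximating solutions, \eqref{eq:fourier} holds with $G_N=\Omega$. By Fatou's lemma it also holds for the characteristic function of the limit. Fourier inversion gives the smooth density and the uniform bounds on its derivatives. The $L^1$ bound follows from \eqref{eq:edgeworth}.
\end{proof}

\end{document}
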